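# Opers with arbitrary apparent singularities: closed Lagrangians and a Calogero–Moser correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimakis, Đinh and Xu attach to an effective divisor $D$ on a curve a locus $\mathbb L_{dR}(D)$ of $\mathrm{SL}_n$-connections. They show that it is generically Lagrangian when $D$ is reduced and generic, and they ask whether it is closed. We prove that it is a nonempty closed Lagrangian for every $D$ of degree divisible by $n$, and we prove the analogue for every simple group. We also extend their Lagrangian correspondence across all collisions of apparent singularities. The extension is a closed Lagrangian submanifold, with a Calogero–Moser space in place of the Hilbert scheme.

## 1. Introduction

Let $C$ be a compact Riemann surface of genus $g\ge2$, with canonical bundle $K$. Let $M$ be the symplectic moduli space of irreducible $\mathrm{SL}_n$-connections on $C$, with $n\ge 2$.

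A *triple* consists of $(E,\nabla)\in M$, a line bundle $L$, and a nonzero map $\iota:L\to E$ taken up to scale. By irreducibility, the Wronskian
$$W(\iota)=\iota\wedge\nabla\iota\wedge\dots\wedge\nabla^{n-1}\iota\in H^0\big(C,L^{-n}K^{\binom n2}\big)$$
is nonzero. Its divisor is the *divisor of the triple*, and its degree is divisible by $n$. Let $\mathbb L_{dR}(D)\subset M$ be the set of connections that have a line subbundle with Wronskian divisor $D$.

### Known results

- Dimakis, Đinh and Xu [DDX, Theorem 1.1(b)] treat reduced $D$. For *generic reduced* $D$, they show that an open dense subset of $\mathbb L_{dR}(D)$ is Lagrangian. In §5.2 they ask whether $\mathbb L_{dR}(D)$ is closed for arbitrary $D$ and $n$.
- Over reduced divisors, the apparent singularities and their residue parameters give a Lagrangian correspondence between $M$ and the Hilbert scheme of a twisted cotangent bundle of $C$ [DDX, Theorem 1.3]. Earlier rank-two results are in [Iw, Di].
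- Simpson's leaves, which consist of the connections with a fixed *stable* graded Higgs bundle, are Lagrangian [Si2]. They are closed by Dimakis–Schulz [DS] in rank two and by Hu [Hu] in all ranks. For the filtration generated by $L$, stability forces $\deg D<n(n-1)(g-1)$, so these results concern a bounded range of degrees.
- Đinh, Figiel and Teschner [DFT] construct explicit rank-two families in which two apparent singularities collide. The residue parameters diverge in these families.

### New results

**Theorem A.** *For every $n\geq 2$ and every effective divisor $D$ with $n\mid\deg D$, the set $\mathbb L_{dR}(D)$ is a nonempty Zariski closed Lagrangian subvariety of $M$.*

This removes the hypotheses "reduced" and "generic", and it answers the closedness question. We deduce it from a theorem for all simple groups.

Let $G$ be a simple adjoint group, with Borel subgroup $B$ and unipotent radical $N\subset B$. Write $\alpha_k$ for the simple roots, $f_k$ for the negative simple root vectors, and $\rho$ for the half-sum of the positive coroots. Fix a nonzero invariant form $\kappa$ on $\mathfrak g$, equal to the trace form for $\mathfrak{sl}_n$. Put
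$$h=(g-1)\dim G .$$

Let $M_G$ be the moduli space of all flat $G$-bundles, including the reducible ones [Si1]. A flat bundle is *good* if its monodromy lies in no proper parabolic subgroup and has trivial centralizer. The good locus is smooth of dimension $2h$, with symplectic form
$$\omega(a_1,a_2)=\frac1{2\pi\sqrt{-1}}\int_C\kappa(a_1\wedge a_2).$$
We call a subvariety *Lagrangian* if it is pure of half the ambient dimension, its good points are dense, and the form vanishes on its smooth good points.

Let $\boldsymbol\lambda=\sum_{i=1}^{\ell}\lambda_ix_i$, where the $x_i\in C$ are distinct and the $\lambda_i$ are dominant coweights. An *oper of type $\boldsymbol\lambda$* is a flat $G$-bundle on $C$ with a $B$-reduction in which, locally,
$$\nabla=\partial_z+\sum_k\phi_k(z)f_k+b(z),\qquad b(z)\in\mathfrak b,\qquad \operatorname{div}\phi_k=\langle\alpha_k,\boldsymbol\lambda\rangle. \tag{1}$$
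Let $\mathrm{Op}_{\boldsymbol\lambda}$ be the space of such opers. Let $V_\lambda$ be the irreducible representation of the Langlands dual Lie algebra with highest weight $\lambda$.

For $\Delta\in\mathbb C$, let $\mathcal S_\Delta\to C$ be the twisted cotangent bundle with local coordinates $(z,v)$, symplectic form $dv\wedge dz$, and gluing rule
$$\tilde v\,d\tilde z=v\,dz-\Delta\, d\log(d\tilde z/dz). \tag{2}$$
An oper of type $\boldsymbol\lambda$ has a residue parameter $(x_i,v_i)\in\mathcal S_{\Delta_i}$ at each $x_i$, where $\Delta_i=\frac12\kappa(\lambda_i,\lambda_i+2\rho)$ (see §2).

**Theorem B.** *The following hold for every $G$ and every $\boldsymbol\lambda$.*

1. *$\mathrm{Op}_{\boldsymbol\lambda}$ is a connected reduced affine complete intersection of dimension $h$. It admits a finite flat map of degree $\prod_i\dim V_{\lambda_i}$ to the Hitchin base.*
2. *The forgetful map $\mathsf m:\mathrm{Op}_{\boldsymbol\lambda}\to M_G$ is finite, and its image $\mathbb L_{\boldsymbol\lambda}$ is a closed Lagrangian.*
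3. *Let $\mathbf{Op}$ be the total space obtained by letting the distinct points $x_i$ move. Let $Z\subset\prod_i\mathcal S_{\Delta_i}$ be the open set where the $x_i$ are distinct. Then $\mathbf{Op}\to Z\times M_G$ is finite, and its image is a closed Lagrangian for $\omega-\sum_i dv_i\wedge dx_i$.*

We return to $\mathrm{SL}_n$ and allow the points to collide. Fix $d>0$ divisible by $n$. Let $\mathcal T_d$ be the space of all triples whose divisor has degree $d$; here $\iota$ may have zeros. Put $\mathcal S=\mathcal S_{(n^2-1)/2n}$, and let $Z_d\subset\mathrm{Hilb}^d(\mathcal S)$ consist of the sets of $d$ points with distinct images in $C$. The correspondence of [DDX] is the image in $Z_d\times M$ of the triples with reduced divisor.

In §7 we construct a holomorphic symplectic manifold $\mathcal C_d\to\mathrm{Sym}^dC$ that contains $Z_d$ as a dense open subset. Locally over $\mathrm{Sym}^dC$ it is Wilson's Calogero–Moser space. Let $\widetilde{\mathcal C}_d\to\mathcal C_d$ be the étale cover of degree $n^{2g}$ that records a line bundle $L$ with $L^n\cong K^{\binom n2}(-D)$.

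**Theorem C.** *The space $\mathcal T_d$ is smooth of dimension $(n^2-1)(g-1)+d$. It is proper over $M$, and flat and surjective over $\mathrm{Sym}^dC$. The residue parameters extend to a holomorphic map $\mathcal T_d\to\mathcal C_d$, and the induced map*
$$\Phi:\mathcal T_d\longrightarrow\widetilde{\mathcal C}_d\times M$$
*is a closed embedding onto a Lagrangian submanifold. In contrast, the residue parameters do not extend continuously to a map $\mathcal T_d\to\mathrm{Hilb}^d(\mathcal S)$.*

Smoothness and the embedding property strengthen [DDX, Theorem 1.3] even over reduced divisors. We do not treat the Higgs-bundle statements of [DDX].

**Sources of the methods.** Section 3 adapts a genus-zero argument of Feigin, Frenkel and Rybnikov [FFR] and uses two of their theorems. Section 4 is a lattice argument of the classical Dwork–Katz type; for unbranched projective structures, properness is in [GKM]. Calogero–Moser spaces of curves appear in [BN, FiG], and the operator $\chi$ in §7 is modelled on Wilson's formula for the Baker function [Wi]. Lemma 7 is a differential version of the rank-one commutator lemma [Gu].

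## 2. Normal forms

Gauge transformations act by $\nabla\mapsto\gamma\nabla\gamma^{-1}$. Put $f=\sum f_k$ and complete it to a principal triple $(f,2\rho,p_1)$. Choose a basis $p_j$ of the centralizer of $p_1$ with $[\rho,p_j]=d_jp_j$. The $d_j$ are the exponents of $\mathfrak g$.

We recall the Drinfeld–Sokolov normal form [BD]. Away from the $x_i$, an oper has in each coordinate $z$ a unique form
$$\nabla=\partial_z+A,\qquad A=f+\sum_ju_j(z)p_j. \tag{3}$$
The transition functions between these forms do not depend on the oper. Each $u_j$ transforms as a $(d_j+1)$-differential, except that $u_1$ acquires a Schwarzian term.

The next lemma is standard [FG, §2.9]. We include the proof because we need the shape of the gauge transformation.

**Lemma 1.** *Fix a dominant coweight $\lambda$. There are constants $c_j$, and polynomials $F_\alpha$ indexed by the positive roots, with the following properties.*

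1. *An oper (3) on a punctured disc extends with type $\lambda$ at $0$ if and only if*
$$u_j=z^{-d_j-1}\Big(c_j+\sum_{m\ge1}u_{j,m}z^m\Big) \tag{4}$$
*and all $F_\alpha(u_{j,m})$ vanish. Given (4), this vanishing is equivalent to trivial monodromy.*
2. *If $u_{j,m}$ has weight $m$, then $F_\alpha$ is homogeneous of weight $\langle\alpha,\lambda+\rho\rangle$.*
3. *The extension is given by a gauge transformation $(\gamma z^\lambda)^{-1}$, where $\gamma$ is $N$-valued and polynomial in $z^{\pm1}$ and the $u_{j,m}$.*

*Proof.* Put $\mu=\lambda+\rho$. Define the $c_j$ by requiring that $f-\rho+\sum c_jp_j$ be $N$-conjugate to $f-\mu$.

In (1) we may take $\phi_k=z^{\langle\alpha_k,\lambda\rangle}$, since $G$ is adjoint. Applying $z^\mu$ gives
$$z\nabla=z\partial_z+f-\mu+\sum_{m\ge1}b_mz^m,\qquad b_m\in\mathfrak b. \tag{5}$$
The Drinfeld–Sokolov reduction for the derivation $z\partial_z$ brings this, by a holomorphic $N$-valued transformation, to $z\partial_z+f-\rho+\sum\tilde u_jp_j$ with $\tilde u_j(0)=c_j$. Applying $z^{-\rho}$ gives (4).

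Conversely, assume (4). Applying $z^\rho$ and a constant element of $N$ gives (5), with $b_m$ of weight $m$. The transformation $\exp(yz^me_\alpha)$ leaves the terms below $z^m$ unchanged, and it changes $b_m$ by
$$y\big((\langle\alpha,\mu\rangle-m)e_\alpha+[e_\alpha,f]\big).$$
For $m=1,\dots,\max_\alpha\langle\alpha,\mu\rangle$ in turn, we work down from the highest root and remove each $\alpha$-component of $b_m$ with $\langle\alpha,\mu\rangle\ne m$. These operations preserve weights.

Let $F_\alpha$ be the remaining $\alpha$-component of $b_{\langle\alpha,\mu\rangle}$. Applying $z^{-\mu}$ now gives an operator of the form (1) plus $z^{-1}\sum F_\alpha e_\alpha$. Its residue is nilpotent, so its monodromy is trivial exactly when all $F_\alpha$ vanish. The total transformation is $z^{-\mu}n(z)z^\rho$, with $n(z)$ polynomial and $N$-valued. This proves (3). ∎

The function $\frac12\kappa(A,A)=\kappa(f,p_1)u_1$ has an expansion
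$$\tfrac12\kappa(A,A)=\frac{\Delta_i}{(z-x_i)^2}+\frac{v_i}{z-x_i}+O(1). \tag{6}$$
The leading coefficient follows from the definition of the $c_j$. Formula (6) defines the *residue parameter* $v_i$. The transformation law of $u_1$ shows that $v_i$ obeys (2).

For $\mathfrak{sl}_n$, write the oper as a scalar operator $\partial^n+Q_2\partial^{n-2}+\cdots$. Then
$$\tfrac12\operatorname{tr}A^2=-Q_2 . \tag{7}$$
Indeed, this holds for the companion matrix. The transformation from that matrix to (3) lies in $[N,N]$, and so does not change $\operatorname{tr}A^2$.

Thus $-v_i$ is the residue parameter of [DDX] in the charts fixed there. We use (6) in every coordinate. This gives a different nonzero twisting constant from the one stated in [DDX], but all $\mathcal S_\Delta$ with $\Delta\neq0$ are isomorphic by fibre scaling.

**The global spaces.** Let $\mathrm{Conf}\subset C^\ell$ be the set of tuples of distinct points. For $x\in\mathrm{Conf}$, let $\mathbb A_x$ be the space of opers on $C\setminus\{x_i\}$ that satisfy (4) at each $x_i$. Subtracting a fixed holomorphic oper identifies $\mathbb A_x$ with the set of tuples
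$$q_j\in H^0\Big(C,K^{d_j+1}\big((d_j+1)\textstyle\sum_i x_i\big)\Big)$$
with prescribed leading coefficients. Since $H^1(K^{d_j+1})=0$, the remaining polar coefficients are arbitrary. Hence the $\mathbb A_x$ form an affine bundle $\mathbb A\to\mathrm{Conf}$.

By Lemma 1, the equations $F^{(i)}_\alpha=0$ cut out $\mathrm{Op}_{\boldsymbol\lambda}\subset\mathbb A_x$ and $\mathbf{Op}\subset\mathbb A$. The extension of an oper across the $x_i$ is unique, because flat isomorphisms extend. Take the local coordinates to be rational functions on $C$. Then gluing by $\gamma z^\lambda$ gives algebraic families of flat bundles, and hence a morphism $\mathsf m:\mathbf{Op}\to M_G$.

## 3. Proof of Theorem B(1)

Consider the opers on $\mathbb C^*$ with
$$u_j=\beta_j+z^{-d_j-1}\Big(c_j+\sum_{m=1}^{d_j}u_{j,m}z^m\Big),$$
where $\beta=(\beta_j)$ is fixed. We use two results of [FFR].

- For $\beta=0$, only finitely many of these opers have trivial monodromy [FFR, Theorem 1].
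- For generic $\beta$, exactly $\dim V_\lambda$ of them have trivial monodromy [FFR, Theorem A].

By homogeneity, the only solution in the first case is $u_{j,m}=0$.

Let $\mathcal B=\bigoplus_jH^0(K^{d_j+1})$ be the Hitchin base, of dimension $h$. For each $j$, choose a linear right inverse to the map that takes a differential to its polar parts. This gives coordinates on $\mathbb A_x$: the polar coefficients $u^{(i)}_{j,m}$ with $1\le m\le d_j$, and a point $b=(b_j)\in\mathcal B$. Give $u^{(i)}_{j,m}$ weight $m$, and give the linear coordinates of $b_j$ weight $d_j+1$.

For $m>d_j$, the coefficient $u^{(i)}_{j,m}$ is a Taylor coefficient of $b_j$ plus an affine function of the polar coefficients with the same index $j$. So its degree is at most $d_j+1$. Its component of weight $m$ is $b_j(x_i)$ if $m=d_j+1$, and zero otherwise.

It follows that $F^{(i)}_\alpha$ has degree at most $\langle\alpha,\lambda_i+\rho\rangle$. Its component $\bar F^{(i)}_\alpha$ of that weight is the no-monodromy equation for the family above, with $\beta_j=b_j(x_i)$.

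By the first result of [FFR], the equations $\bar F=0$, $b=0$ define only the origin. Their number is $\dim\mathbb A_x$, because $\sum d_j$ is the number of positive roots. So they form a homogeneous regular sequence. Therefore $\mathbb C[\mathbb A_x]/(\bar F)$ is free over $\mathbb C[\mathcal B]$, of rank
$$\prod_i\frac{\prod_{\alpha>0}\langle\alpha,\lambda_i+\rho\rangle}{\prod_jd_j!}=\prod_i\dim V_{\lambda_i}.$$
Here we used Weyl's formula and the identity $\prod_jd_j!=\prod_{\alpha>0}\langle\alpha,\rho\rangle$.

Since the leading forms are a regular sequence,
$$\operatorname{gr}\big(\mathbb C[\mathbb A_x]/(F)\big)=\mathbb C[\mathbb A_x]/(\bar F).$$
Thus $\mathbb C[\mathbb A_x]/(F)$ is free over $\mathbb C[\mathcal B]$ of the same rank, and it is a complete intersection of dimension $h$.

For each $i$, the evaluation $b\mapsto(b_j(x_i))_j$ is surjective. By the second result of [FFR], the fibre of $\{\bar F=0\}$ over a generic $b$ has as many points as its length. Hence the free $\mathbb C[\mathcal B]$-algebra $\mathbb C[\mathbb A_x]/(\bar F)$ is reduced.

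A nonzero nilpotent or a nonconstant idempotent of $\mathbb C[\mathbb A_x]/(F)$ would have a nonzero nilpotent leading term. So $\mathrm{Op}_{\boldsymbol\lambda}$ is reduced and connected. ∎

Counting equations shows that every component of $\mathbf{Op}$ has dimension at least $h+\ell$. Its fibres over $\mathrm{Conf}$ have dimension $h$, so $\mathbf{Op}$ is pure of dimension $h+\ell$.

## 4. Finiteness

**Proposition 2.** *The map $\mathbf{Op}\to\mathrm{Conf}\times M_G$ is finite.*

*Proof.* The map is affine, so it suffices to check the valuative criterion of properness. Take a $\mathbb C((t))$-point of $\mathbf{Op}$ whose image extends over $\mathbb C[[t]]$. We may replace $t$ by a root of $t$.

The space $M_G$ is a good quotient of the scheme of framed flat bundles [Si1]. For a good quotient, a $\mathbb C((t))$-point whose image extends can be moved by the group, after a finite extension, to a point that extends [AHH, Theorem A.8]. So we may assume that our flat bundle extends over $C\times\operatorname{Spec}\mathbb C[[t]]$.

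Let $\mathcal O_\eta$ be the local ring at the generic point of the special fibre. It is a discrete valuation ring with uniformizer $t$ and residue field $\mathbb C(C)$. Fix a nonconstant $z\in\mathbb C(C)$ and write the oper in the form (3), with $u_j\in\mathcal O_\eta[t^{-1}]$. The extended adjoint bundle gives a $\nabla$-stable lattice $\Lambda\subset\mathfrak g\otimes\mathcal O_\eta[t^{-1}]$.

Suppose that
$$a=\max_j\frac{-\operatorname{val}(u_j)}{d_j+1}>0.$$
We may assume that $a$ is an integer. After the gauge transformation $t^{a\rho}$,
$$t^a\nabla=t^a\partial_z+\operatorname{ad}\Big(f+\sum_jt^{a(d_j+1)}u_jp_j\Big).$$
This operator preserves $\Lambda_0=\mathfrak g\otimes\mathcal O_\eta$. On $\Lambda_0/t\Lambda_0$ it acts as $\operatorname{ad}(f+\sum\bar u_jp_j)$, with some $\bar u_j\neq0$. By Kostant's theorem, $f$ is the only nilpotent element of the slice $f+\operatorname{span}(p_j)$. So this action is not nilpotent.

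On the other hand, $t^c\Lambda_0\subset\Lambda\subset t^{-c}\Lambda_0$ for some $c$. Hence
$$(t^a\nabla)^k\Lambda_0\subset t^{ak-2c}\Lambda_0\subset t\Lambda_0$$
for large $k$. This is a contradiction.

So all $u_j$ lie in $\mathcal O_\eta$. The sections $q_j$ are then regular in codimension one on $C\times\operatorname{Spec}\mathbb C[[t]]$, hence everywhere. Our point therefore extends in $\mathbb A$, and so in the closed subvariety $\mathbf{Op}$. ∎

## 5. The symplectic form

The formula for $\omega$ defines a pairing on $H^1_{dR}(C,\operatorname{ad}\mathcal P)$ for every flat bundle $\mathcal P$. So $\omega$ can be pulled back to the base of any holomorphic family of flat bundles, whether or not they are good.

**Proposition 3.** *For a holomorphic map from a manifold $S$ to $\mathbf{Op}$, the pullback of $\omega$ equals $\sum_i dv_i\wedge dx_i$.*

*Proof.* Work locally on $S$, and fix disjoint discs around the $x_i$. Outside smaller discs the bundle is fixed, by (3). There a tangent vector $\delta$ changes the connection by the holomorphic form $\delta A\,dz$.

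Consider one disc, with singular point $x$. By Lemma 1, the equation $\partial_z\Psi=-A\Psi$ has a single-valued solution
$$\Psi=\gamma\,(z-x)^\lambda\,\Psi_0,$$
where $\gamma$ is $N$-valued and $\Psi_0$ is a holomorphic $G$-valued function on the disc. Put $\xi=\delta\Psi\,\Psi^{-1}$, so that $\nabla\xi=-\delta A$.

Let $\vartheta$ be a cutoff function equal to $1$ near the boundary of the disc and $0$ near $x$. The class of $\delta$ is represented by $\delta A\,dz$ outside the discs and by $-d_\nabla(\vartheta\xi)$ inside. Forms of type $(1,0)$ wedge to zero, so Stokes' theorem gives
$$\omega(\delta_1,\delta_2)=\sum_{\text{discs}}c(\xi_1,\xi_2),\qquad c(\xi_1,\xi_2)=\operatorname{Res}\kappa(\xi_1,\nabla\xi_2)\,dz .$$
The form $c$ is skew-symmetric.

Let $\delta^0$ denote variation with $z-x$ held fixed, and put $\xi^0=\delta^0\Psi\,\Psi^{-1}$. Then
$$\xi=\xi^0+(\delta x)A,\qquad\nabla\xi^0=-\delta^0A\in\mathfrak n.$$
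The function $\nu=\delta^0\gamma\,\gamma^{-1}$ is $\mathfrak n$-valued, and $\xi^0-\nu$ is a holomorphic section of the extended adjoint bundle. Therefore
$$0=c(\xi_1^0-\nu_1,\xi_2^0-\nu_2)=c(\xi_1^0,\xi_2^0)-c(\nu_1,\xi_2^0)+c(\nu_2,\xi_1^0)+c(\nu_1,\nu_2).$$
The last three terms vanish, because $\nabla\xi^0$ and $\nabla\nu$ are $\mathfrak b$-valued and $\kappa(\mathfrak n,\mathfrak b)=0$. Hence $c(\xi^0_1,\xi_2^0)=0$.

Finally, (6) gives $c(A,\xi^0)=-\operatorname{Res}\kappa(A,\delta^0A)\,dz=-\delta v$. So
$$c(\xi_1,\xi_2)=\delta_1v\,\delta_2x-\delta_2v\,\delta_1x .\qquad∎$$

**Proposition 4.** *Good points are dense in $\mathrm{Op}_{\boldsymbol\lambda}$.*

*Proof.* Let $S$ be a ball in the smooth locus, with monodromy representations $\sigma_s:\pi=\pi_1(C)\to G$. By Proposition 3, $\omega$ vanishes on $S$. We must find a good point in $S$.

We begin with an inequality. Let $G'\subset G$ be reductive, with $\kappa$ nondegenerate on $\mathfrak g'$. Suppose that on an open part of $S$ there is a holomorphic family $\tau_s:\pi\to G'$ on which $\omega$ vanishes and which has the same image in $M_G$ as $\sigma_s$.

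By Proposition 2, the map from $S$ to the character variety is an immersion at a general point $s$. So $T_sS\to H^1(\pi,\mathfrak g')$ is injective, with isotropic image. Poincaré duality gives
$$h\le\tfrac12\dim H^1(\pi,\mathfrak g')=(g-1)\dim\mathfrak g'+\dim H^0(\pi,\mathfrak g'). \tag{8}$$
We will also use that the centralizer of an irreducible subgroup of a connected reductive group is finite modulo the centre [Sk].

Suppose that all $\sigma_s$ are reducible. For a standard parabolic $Q$, the set $S_Q$ of those $s$ for which $\sigma_s$ fixes a point of $G/Q$ is closed analytic. Choose $Q$ minimal with $S_Q=S$; then $Q\ne G$. On a smaller ball that avoids all $S_{Q'}$ with $Q'\subsetneq Q$, we can choose a fixed point holomorphically and conjugate $\sigma_s$ into $Q$.

Let $\tau_s$ be the projection of $\sigma_s$ to the Levi subgroup $G'$. It is irreducible in $G'$ and defines the same point of $M_G$. The pullback of $\omega$ is unchanged, because $\kappa|_{\mathfrak q}$ factors through $\mathfrak g'$. Now $H^0(\pi,\mathfrak g')$ is the centre of $\mathfrak g'$, whose dimension is less than $\dim\mathfrak g-\dim\mathfrak g'$. This contradicts (8).

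After shrinking $S$, we may therefore assume that all $\sigma_s$ are irreducible, and so have finite centralizers. Suppose these are all nontrivial. There are only countably many conjugacy classes of elements of finite order. By Sard's theorem, on some smaller ball we can choose holomorphically a centralizing element in one fixed nontrivial class. After conjugation, the $\sigma_s$ take values in the centralizer $G'$ of a fixed element of this class. Then $\dim G'<\dim G$ and $H^0(\pi,\mathfrak g')=0$, which again contradicts (8). ∎

**Proof of Theorem B(2) and B(3).** By Proposition 2, both maps are finite. Their images are therefore closed, and by §3 they are pure of dimensions $h$ and $h+\ell$. Good points are dense in them by Proposition 4. They are isotropic by Proposition 3 and generic smoothness. ∎

## 6. Proof of Theorem A

From now on $G=\mathrm{PGL}_n$, so $h=(n^2-1)(g-1)$.

Given a triple, let $E_k\subset E$ be the subbundle generically spanned by $\iota,\dots,\nabla^{k-1}\iota$. This flag makes $\mathbb P(E)$ an oper of some type $\boldsymbol\lambda$. In a frame adapted to the flag, the Wronskian matrix is triangular. Hence
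$$\operatorname{div}W(\iota)=n\operatorname{div}(\iota)+|\boldsymbol\lambda|,\qquad|\boldsymbol\lambda|:=\sum_{k=1}^{n-1}(n-k)\langle\alpha_k,\boldsymbol\lambda\rangle. \tag{9}$$
Conversely, an oper structure of type $\boldsymbol\lambda$ on $\mathbb P(E)$ gives a line subbundle $E_1$ with Wronskian divisor $|\boldsymbol\lambda|$. So, if $\mathsf p:M\to M_G$ is projectivization,
$$\mathbb L_{dR}(D)=\bigcup_{|\boldsymbol\lambda|=D}\mathsf p^{-1}(\mathbb L_{\boldsymbol\lambda}).$$
The index set is finite. It is nonempty, since it contains $\omega^\vee_{n-1}D$, where $\omega^\vee_{n-1}$ is the last fundamental coweight.

The bundle underlying an oper of type $\boldsymbol\lambda$ is $\mathbb P(E')$, for a flagged vector bundle $E'$ with
$$\det E'\cong(E_1')^{n}K^{-\binom n2}(|\boldsymbol\lambda|).$$
If $|\boldsymbol\lambda|=D$, then $\deg E'\equiv\deg D\equiv0\pmod n$. So the monodromy lifts to $\mathrm{SL}_n$.

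The map $\mathsf p$ is the quotient by the finite group $\operatorname{Hom}(\pi,\mathbb Z/n)$ onto the open set of irreducible points that lift. Over the good locus it is étale and symplectic. By Theorem B, each $\mathsf p^{-1}(\mathbb L_{\boldsymbol\lambda})$ in the union is nonempty, closed and Lagrangian. ∎

## 7. The Calogero–Moser space and the matrices of a triple

### The space $\mathcal C_d$

Wilson's space is
$$\mathcal W_d=\big\{(X,Y,s,r)\in\mathfrak{gl}_d\times\mathfrak{gl}_d\times\mathbb C^d\times(\mathbb C^d)^*:\ [Y,X]+sr=1\big\}/\mathrm{GL}_d .$$
The action is free, and $\mathcal W_d$ is a smooth irreducible symplectic variety of dimension $2d$ [Wi]. Consider the dense open set where $X$ has distinct eigenvalues $x_k$, and diagonalize $X$ there. The unordered pairs $(x_k,y_k)$, with $y_k=Y_{kk}$ arbitrary, parametrize this open set. On it the symplectic form is $\sum dy_k\wedge dx_k$.

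Let $U\subset C$ be open, possibly disconnected, and let $z:U\to\mathbb C$ be holomorphic and injective. Every divisor is supported in such a $U$. Let $\mathcal W_d(U)\subset\mathcal W_d$ be the open set where the spectrum of $X$ lies in $z(U)$. We identify its distinct-eigenvalue locus with the part of $Z_d$ over $U$ by
$$y_k=v_k+\frac1n\Sigma_k,\qquad\Sigma_k=\sum_{l\ne k}\frac1{x_k-x_l}. \tag{10}$$
This identification is symplectic, because $\sum\Sigma_k\,dx_k$ is closed.

**Lemma 5.** *The transition maps between the identifications (10) extend to biholomorphisms of the spaces $\mathcal W_d(U)$.*

*Proof.* Let $\tilde z=\phi(z)$ be another injective coordinate. By (2) and (10), we have $\sum\tilde y_k\,d\tilde x_k=\sum y_k\,dx_k+\beta$, where
$$\beta=-\frac{n^2-1}{2n}\,d\log\prod_k\phi'(x_k)+\frac1n\,d\log\prod_{k<l}\frac{\phi(x_k)-\phi(x_l)}{x_k-x_l}.$$
Both products are symmetric, holomorphic and nowhere zero. So they are holomorphic conjugation-invariant functions of $X$.

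Regard $(X,Y)$ as the covector $\operatorname{tr}(Y\,dX)$. Add $\beta$ to it, then transport it by the equivariant biholomorphism $X\mapsto\phi(X)$, leaving $s$ and $r$ unchanged. Both steps are equivariant and preserve the moment map $[Y,X]$. Restricting to diagonal $X$ shows that this map extends the transition map. ∎

The cocycle condition holds by density. So the $\mathcal W_d(U)$ glue to a symplectic manifold $\mathcal C_d\to\mathrm{Sym}^dC$. It is Hausdorff because each chart is the full preimage of an open set of $\mathrm{Sym}^dC$.

### The matrices of a triple

Take a triple with divisor $D=\sum_{k=1}^d x_k$, with repetitions allowed. Let $U\supset D$ be a disjoint union of discs with an injective coordinate $z$. Put $\varpi=\prod_k(z-x_k)$.

Choose a frame of $L|_U$ whose image $e$ in $E$ has Wronskian $\varpi$. It is unique up to locally constant roots of unity. These act by automorphisms of $(E,\nabla)|_U$, so they do not affect the isomorphism class of the data below. Let
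$$P=\partial^n+a_1\partial^{n-1}+\dots+a_n,\qquad a_1=-\varpi'/\varpi,$$
be the monic operator with $Pe=0$, where $\partial$ acts on $E$ as $\nabla_{\partial_z}$. It is the local expression of a global meromorphic operator $P:L^{-1}\to L^{-1}K^n$, which is holomorphic off $D$.

Put
$$F=\bigoplus_{k<n}\mathcal O\,\nabla^ke\subset E|_U,\qquad T=\Gamma(U,E/F).$$
Then $\dim T=d$. Each $t\in T$ has a unique lift $A_te$, where $A_t$ is an operator of order less than $n$ whose coefficients are rational functions of $z$, regular off $D$ and vanishing at infinity. Let $\theta_t$ be the coefficient of $\partial^{n-1}$ in $A_t$. Define
$$Xt=zt,\qquad Yt=[\nabla(A_te)],\qquad s=[\nabla^ne],\qquad r(t)=\lim_{z\to\infty}z\theta_t .$$
The characteristic polynomial of $X$ is $\varpi$.

These data vary holomorphically with the triple. Indeed, $E/F$ is flat in families, being the cokernel of a fibrewise injective map. Also, $A_t$ is obtained from any lift of $t$ by Weierstrass division by $\varpi$.

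**Lemma 6.**

1. *We have $[Y,X]+sr=1$.*
2. *If $D$ is reduced, the resulting point of $\mathcal W_d(U)$ is given by (10).*
3. *Define the formal pseudodifferential operator*
$$\chi=1+\sum_{m\ge0}\partial^{-m-1}\circ r(z-X)^{-1}Y^ms.$$
*Then the monic operator $\Pi=\chi P$ has holomorphic coefficients on $U$.*

*Proof.* (1) The operator $zA_t-A_{Xt}$ has constant coefficients, and its coefficient of $\partial^{n-1}$ is $r(t)$. Apply it to $e$, apply $\nabla$, and project to $T$. The result is $t+XYt-YXt=r(t)s$.

The same observation gives $z\theta_t-\theta_{Xt}=r(t)$, so $\theta_t=r(z-X)^{-1}t$.

(3) Write $\equiv$ for congruence modulo operators with holomorphic coefficients. The operators $\partial A_t-\theta_tP$ and $\partial^n-P$ have order less than $n$. They send $e$ to lifts of $Yt$ and of $s$, respectively. Hence
$$\partial A_t-\theta_tP\equiv A_{Yt},\qquad P+A_s\equiv0. \tag{11}$$
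Multiply the first congruence by $\partial^{-1}$ on the left and iterate. This gives
$$A_t\equiv\sum_{m\ge0}\partial^{-m-1}\theta_{Y^mt}P.$$
So $\chi P\equiv P+A_s\equiv0$.

(2) In this case the $a_j$ have at most simple poles. Let $t_k$ be the component of $s$ at $x_k$, and put $c=\operatorname{Res}_{x_k}a_2$. Then
$$A_{t_k}=(z-x_k)^{-1}(\partial^{n-1}-c\,\partial^{n-2}+\cdots),$$
and the $t_k$ form an eigenbasis for $X$. By (11),
$$Y_{kk}=\operatorname{Res}_{x_k}\Big(-\frac1{(z-x_k)^2}-\frac{c+a_1}{z-x_k}\Big)=\Sigma_k-c .$$
The scalar operator of the oper is $\varpi^{-1/n}P\varpi^{1/n}$. Its coefficient of $\partial^{n-2}$ is
$$Q_2=a_2+\binom n2(w'-w^2),\qquad w=\frac{\varpi'}{n\varpi}.$$
By (7), $v_k=-c+\frac{n-1}n\Sigma_k$. Hence $Y_{kk}=v_k+\Sigma_k/n$. ∎

## 8. Proof of Theorem C

Both smoothness and injectivity rest on the following lemma.

**Lemma 7.** *Let $(E,\nabla)$ be irreducible, and let $\Theta\in H^0(C,\operatorname{End}E)$. If $\nabla\Theta$ has generic rank at most one, then $\Theta$ is a constant scalar.*

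*Proof.* The eigenvalues of $\Theta$ are constant, so we may assume $\det\Theta=0$. Suppose $\Theta\ne0$, and work over $\mathbb C(C)$.

If $\nabla\Theta$ vanishes on $\ker\Theta$, then $\ker\Theta$ is $\nabla$-invariant. Otherwise there is $u\in\ker\Theta$ with $0\ne(\nabla\Theta)u=-\Theta\nabla u$. The rank condition then gives $\operatorname{im}\nabla\Theta\subset\operatorname{im}\Theta\otimes K$, so $\operatorname{im}\Theta$ is invariant. Both cases contradict irreducibility. ∎

**Lemma 8.** *Let $P$ be the operator of a triple with section $\iota$. Let $R:L^{-1}\to L^{-1}K^n$ be a meromorphic differential operator of order less than $n$, such that $P^{-1}R$ has holomorphic coefficients everywhere. Suppose that*
$$Pj+R\iota'=0$$
*for some $j,\iota'\in H^0(L^{-1}E)$ with $\iota'\neq0$. Then $j\in\mathbb C\iota$.*

Here the operators act on components in flat frames.

*Proof.* Let $\eta$ be the meromorphic section of $E^*\otimes LK^{1-n}$ defined locally by
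$$\langle\eta,\nabla^ke\rangle=\delta_{k,n-1}\qquad(0\le k<n),$$
where $e$ is the image of a frame of $L$. Let $y_a$ and $\eta_a$ be the components of $e$ and $\eta$ in dual flat frames.

We have $y\,\partial^{-1}=\sum_{k\ge0}\partial^{-k-1}y^{(k)}$. So $\sum_ay_a\partial^{-1}\eta_a$ is monic of order $-n$. Multiplying it on the left by $P$ gives a differential operator, because $P(y_a)=0$. That operator is monic of order zero, so
$$P^{-1}=\sum_ay_a\partial^{-1}\eta_a .$$

For a differential operator $H:L^{-1}\to L^{-1}K^n$ with adjoint $H^*$, Lagrange's identity reads
$$\zeta\,H(y)-H^*(\zeta)\,y=d\,B_H(y,\zeta).$$
The bidifferential operator $B_H$ is unique, so it is globally defined. By this identity, the part of negative order of $P^{-1}H$ is
$$\sum_ay_a\partial^{-1}H^*(\eta_a)=\sum_{k\ge0}\partial^{-k-1}\langle H^*\eta,\nabla^ke\rangle .$$
Taking $H=P$ gives $P^*\eta=0$. Taking $H=R$ and putting $\psi=R^*\eta$ gives
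$$P^{-1}R=\sum_{k\ge0}\partial^{-k-1}\langle\psi,\nabla^ke\rangle . \tag{12}$$
The $\nabla^ke$ with $k\ge0$ span every fibre of $E$, because the $y_a$ are linearly independent holomorphic functions. The hypothesis and (12) therefore show that $\psi$ is a holomorphic section of $E^*\otimes LK$.

Now put $\Theta=B_P(j,\eta)+B_R(\iota',\eta)$. This is a meromorphic section of $\operatorname{End}E$, and
$$\nabla\Theta=(Pj+R\iota')\otimes\eta-j\otimes P^*\eta-\iota'\otimes\psi=-\iota'\otimes\psi .$$
Since $\nabla\Theta$ is holomorphic, so is $\Theta$. Lemma 7 gives $\psi=0$, and then (12) gives $R=0$. Thus $Pj=0$. So $j$ is the image of $\iota$ under a flat endomorphism of $E$, which must be a scalar. ∎

We now prove the assertions of Theorem C in turn.

**Smoothness and properness.** Locally on $M\times\operatorname{Pic}^{\deg L}(C)$, choose a map of vector bundles $\varphi:V^0\to V^1$ that computes the cohomology of $L^{-1}E$ after every base change. Then $\mathcal T_d$ is the zero scheme of $\varphi(\iota)$ in $\mathbb P(V^0)$. In particular, it is proper over $M$.

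The zero scheme is cut out transversally if the map
$$T_EM\oplus H^1(\mathcal O_C)\longrightarrow H^1(\operatorname{End}E)\xrightarrow{\ \cdot\,\iota\ }H^1(L^{-1}E)$$
is surjective. Let $\psi\in H^0(E^*\otimes LK)$ annihilate its image. Pairing with $H^1(\mathcal O_C)$ shows that $\iota\otimes\psi$ is traceless.

The image of $T_EM$ in $H^1(\operatorname{End}_0E)$ is the kernel of
$$\nabla:H^1(\operatorname{End}_0E)\to H^1(\operatorname{End}_0E\otimes K).$$
By Serre duality, $\iota\otimes\psi=\nabla\Theta$ for some $\Theta\in H^0(\operatorname{End}_0E)$. Lemma 7 gives $\psi=0$.

The Euler characteristic of $L^{-1}E$ is $d-n^2(g-1)$. So $\mathcal T_d$ is smooth of dimension
$$2h+g+d-n^2(g-1)-1=h+d.$$

**Flatness.** Fix $D$. By (9), a triple with divisor $D$ has only finitely many possibilities for $\operatorname{div}(\iota)$ and $\boldsymbol\lambda$. By Theorem B(2), and since $\mathbb P(E,\nabla)$ has finitely many automorphisms, the fibre of $\mathcal T_d$ over $D$ maps with finite fibres to a finite union of sets $\mathsf p^{-1}(\mathbb L_{\boldsymbol\lambda})$. So this fibre has dimension at most $h$.

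Since source and target are smooth, $\mathcal T_d\to\mathrm{Sym}^dC$ is flat. It is surjective by Theorem A. Flat maps are open, so the triples with reduced divisor are dense in $\mathcal T_d$.

**The map $\Phi$.** By Lemma 6(1) and 6(2), the residue parameters extend holomorphically in each chart. The extensions agree by density, and together with $L$ and $(E,\nabla)$ they define $\Phi$. This map is proper because $\mathcal T_d\to M$ is proper. By Proposition 3 and density, the difference of the two symplectic forms pulls back to zero.

**Injectivity.** Suppose that $\iota,\iota'\in H^0(L^{-1}E)$ have the same image under $\Phi$. They have the same divisor, so we may rescale to get $W(\iota)=W(\iota')$. We can then use the same frame of $L|_U$ for both, and we have $\chi=\chi'$.

Put $R=P'-P$. By Lemma 6(3),
$$P^{-1}R=\Pi^{-1}\Pi'-1$$
has holomorphic coefficients on $U$. Off $D$ this is clear. Also $P(\iota'-\iota)+R\iota'=0$. Lemma 8 gives $\iota'\in\mathbb C\iota$.

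**Immersion.** A vector in the kernel of $d\Phi$ is tangent to a fibre $\mathbb PH^0(L^{-1}E)$ of $\mathcal T_d\to M\times\operatorname{Pic}(C)$. Represent it by an arc $\iota+\tau j$, and write a dot for the derivative at $\tau=0$.

The divisor is constant to first order, so $\dot\varpi=0$ and $\dot W\in\mathbb CW$. After adding a multiple of $\iota$ to $j$, we have $\dot W=0$. The normalized frame of $L|_U$ is then constant to first order.

In a suitable frame of $T$, the data $(X,Y,s,r)$ are also constant to first order, so $\dot\chi=0$. Hence $P^{-1}\dot P=\Pi^{-1}\dot\Pi$ has holomorphic coefficients. Since $Pj+\dot P\iota=0$, Lemma 8 gives $j\in\mathbb C\iota$. So the tangent vector is zero.

Thus $\Phi$ is a proper injective immersion. Its image is isotropic and has half the dimension of $\widetilde{\mathcal C}_d\times M$, so it is a closed Lagrangian submanifold.

**Failure of the Hilbert scheme.** By surjectivity, there is a triple whose divisor has one double point and is otherwise reduced. Approach it through triples with reduced divisor, so that $x_1-x_2\to0$. The function
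$$\operatorname{tr}Y^2=\sum_ky_k^2-2\sum_{k<l}(x_k-x_l)^{-2}$$
stays bounded, because it is holomorphic on $\mathcal W_d$.

If the images converged in $\mathrm{Hilb}^d(\mathcal S)$, all $v_k$ would stay bounded. Then (10) would give
$$\operatorname{tr}Y^2\sim 2(n^{-2}-1)(x_1-x_2)^{-2},$$
which is unbounded since $n\ge2$. This completes the proof of Theorem C. ∎

**Example.** Take $n=2$ and $x_\pm=\pm u$. The two collisions constructed in [DFT] have $-v_\pm\sim\pm\frac3{4u}$ and $-v_\pm\sim\mp\frac1{4u}$. Formula (10) turns these into $y_\pm\sim\mp\frac1{2u}$ and $y_\pm\sim\pm\frac1{2u}$. In both cases the double pole of $\operatorname{tr}Y^2$ cancels, as Theorem C requires.
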